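\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\DeclareMathOperator{\ex}{ex}
\DeclareMathOperator{\PG}{PG}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}

\title{Wheels, determinants, and hypercube degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Zhu showed that series-parallel graphs give rise to patterns that appear in every dense set of vertices or edges of a large hypercube, and asked whether there are any others. We prove a converse for patterns that come from graphs or matroids, which is exact for edges and exact up to wheels for vertices. In the other direction, we show that there are many other unavoidable patterns once density is replaced by a minimum degree condition. The full classification remains open.
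\end{abstract}
\maketitle

\section{Introduction}
The first thing one wants to know about a Tur\'an-type problem is which patterns are unavoidable at every positive density. For graphs and uniform hypergraphs these are the partite ones. For the hypercube no description is known, and this paper concerns a recently proposed candidate.

We view the vertices of $Q_n$ as subsets of $[n]$. A \emph{vertex pattern} is a family $X$ of subsets of a finite set $E$, and an \emph{edge pattern} is a set $Y$ of edges of the cube on $E$. An \emph{embedding} is a map
\[B \longmapsto U \cup \iota(B \mathbin{\triangle} J),\]
where $\iota\colon E \to [n]$ is injective, $J \subseteq E$, and the \emph{stem} $U$ is a subset of $[n] \setminus \iota(E)$. It is \emph{oriented} if $J = \emptyset$. The image of a pattern is called a \emph{copy} of it. Let $\ex(Q_n,X)$ and $\ex(Q_n,Y)$ be the largest numbers of vertices and of edges, respectively, that contain no copy of the pattern. Following \cite{Zhu}, a pattern is \emph{$h$-degenerate} if this number is $o(2^n)$ or $o(e(Q_n))$, respectively.

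For vertices, it was once expected that every pattern inside one layer is $h$-degenerate \cite{JT,BLM}. Ellis, Ivan, and Leader \cite{EIL} refuted this by taking the bases of a vector space over $\F_2$, and Alon \cite{Alon} used the same sets to study erasure codes. For edges, Conlon \cite{Conlon} and Axenovich \cite{Axen} found large families of degenerate graphs, while $C_6$ \cite{Chung} and $C_{10}$ \cite{GM} are not degenerate.

Zhu \cite{Zhu} brought the positive results under one roof. Given a matroid $M$ on $E$, let $X(M)$ be its set of bases. For $e \in E$, let $Y(M,e)$ be the set of edges $\{I, I+x\}$ of the cube on $E - e$ such that $I+e$ and $I+x$ are both bases. For a graph $G$ we write $X(G)$ and $Y(G,e)$ for the patterns of its cycle matroid. Zhu proved that if $G$ is series-parallel, meaning that it has no $K_4$ minor, then $X(G)$ is $h$-degenerate, as is $Y(G,e)$ when $e$ is neither a loop nor a bridge. He asked whether all degenerate patterns are subsets of these. He also asked the narrower question of whether the series-parallel hypothesis is needed for $X(G)$ and $Y(G,e)$ themselves, singling out $G = K_4$. The construction over $\F_2$ is silent on this, since it contains the bases of every binary matroid.

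Our first two results address the narrower question. Call a matroid a \emph{wheel-sum} if it can be built by direct sums and $2$-sums from cycle matroids of wheels and matroids with at most three elements. Every series-parallel matroid is a wheel-sum in which no wheel is used.

\begin{thm}\label{thm:vertex}
If $M$ is not a wheel-sum, then $\ex(Q_n, X(M)) \geq 2^n/11$ for all large $n$. In particular, if $G$ is a simple $3$-connected graph other than a wheel, then $X(G)$ is not $h$-degenerate.
\end{thm}

\begin{thm}\label{thm:edge}
Let $M$ be a connected matroid with at least two elements, and let $e$ be one of them. Then $Y(M,e)$ is $h$-degenerate if and only if $M$ is series-parallel. If it is not, then $\ex(Q_n, Y(M,e)) \geq e(Q_n)/2$.
\end{thm}

Theorem~\ref{thm:edge} settles Zhu's question about $Y(K_4,e)$; its proof is a short parity argument. For Theorem~\ref{thm:vertex} we keep the sets whose determinant over $\F_3$, with the columns \emph{taken in increasing order}, equals $1$. Prescribing the determinant up to sign was used by Feng \cite{Feng} to improve the density bound of \cite{EIL}. Here it is the sign that does the work, as it forces circuits and cocircuits into restricted positions on a circle, much as for positroids \cite{ARW}.

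Our third result addresses the broader question, and points the other way. For a nonempty family $S \subseteq \binom{[n]}{r}$, the \emph{degree} of an $(r-1)$-set is the number of members of $S$ containing it. Let $\delta^+(S)$ be the least nonzero degree. This is the minimum positive codegree of \cite{HLP}, which Luo \cite{Luo} has studied for suspensions of graphs.

\begin{thm}\label{thm:degree}
For every positive integer $m$ there is a vertex pattern $Z$ with the following properties.
\begin{enumerate}
\item[(a)] For all $\eta > 0$ and $K \geq 1$ there is an $r_0$ such that, if $r \geq r_0$ and $S \subseteq \binom{[n]}{r}$ is nonempty with $\delta^+(S) \geq \eta n$, then every $K$-coloring of $S$ has a monochromatic oriented copy of $Z$.
\item[(b)] If $M$ is a binary matroid and $X(M)$ contains an oriented copy of $Z$, then $M$ has a $\PG(m-1,2)$-minor.
\end{enumerate}
\end{thm}

Already for $m = 3$, part (b) says that $Z$ is not a subset of $X(G)$ for any graph $G$, series-parallel or not. The family of bases of $\F_q^r$ has $\delta^+ = (1-1/q)n$, and the common bases of any fixed number of independent such structures also have linear $\delta^+$. So none of these families can be split into boundedly many $Z$-free parts, whether by determinants or by any other rule.

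We should be clear about what is not proved. We have not been able to replace the degree hypothesis in Theorem~\ref{thm:degree} by positive density. Whether Zhu's patterns are the only $h$-degenerate ones therefore remains open, and so does the case of $X(K_4)$.

A small example shows why wheels survive Theorem~\ref{thm:vertex}. List the edges of $K_4$ as spoke, rim, spoke, rim, spoke, rim, going around a hub, and assign them the columns of
\[\begin{pmatrix} 1&1&0&0&0&1\\ 0&1&1&1&0&0\\ 0&0&0&1&1&1 \end{pmatrix}.\]
All sixteen spanning trees have determinant $1$. The three triangles through the hub have determinant $0$, while the rim has determinant $2$.

\subsection*{Outline}
Section~\ref{sec:prelim} collects the matroid theory we need, and Section~\ref{sec:main} proves the three theorems. Section~\ref{sec:add} determines the limits of the determinant method, bounds the size of degenerate patterns coming from matroids, and answers a further question of Zhu. Section~\ref{sec:conc} discusses what is left.

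\section{Matroid Theory Preliminaries}\label{sec:prelim}
We follow the terminology of Oxley \cite{Oxley}; in particular, the basepoint of a $2$-sum is deleted. We write $W_k$ for the wheel with $k \geq 3$ spokes, and $K_5^-$ for $K_5$ with one edge removed.

\begin{lem}\label{lem:minor}
If $N$ is a minor of $M$, then $X(M)$ contains an oriented copy of $X(N)$, and $Y(M,e)$ contains an oriented copy of $Y(N,e)$ for every $e \in E(N)$. Conversely, if $X(M)$ contains an oriented copy of a nonempty pattern $X$ on $E$, then $X \subseteq X(N)$ for some matroid $N$ on $E$ isomorphic to a minor of $M$.
\end{lem}
\begin{proof}
Write $N = M/U \setminus D$ with $U$ independent and $D$ coindependent. Then $B \subseteq E(N)$ is a basis of $N$ exactly when $U \cup B$ is a basis of $M$. For the converse, contract the stem and delete the other elements outside $\iota(E)$.
\end{proof}

Let $\cN$ consist of $U_{2,4}$, the Fano plane $\PG(2,2)$, $M(K_5^-)$, $M(K_{3,3})$, and their duals. All of these matroids are connected.

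\begin{lem}\label{lem:excluded}
A $3$-connected matroid with at least four elements and no minor in $\cN$ is the cycle matroid of a wheel. Consequently, every matroid with no minor in $\cN$ is a wheel-sum.
\end{lem}
\begin{proof}
By Tutte's theorem \cite[Ch.~10]{Oxley}, a matroid is graphic if it has none of $U_{2,4}$, $\PG(2,2)$, $\PG(2,2)^*$, $M^*(K_5)$, $M^*(K_{3,3})$ as a minor. Since $M^*(K_5^-)$ is a minor of $M^*(K_5)$, our matroid is $M(G)$ for a simple $3$-connected graph $G$. Wagner \cite{Wagner} proved that such a graph with no $K_5^-$ minor is a wheel, $K_{3,3}$, or the triangular prism. The prism is the planar dual of $K_5^-$, so $G$ is a wheel. The second statement follows because every matroid can be built by direct sums and $2$-sums from matroids isomorphic to $3$-connected minors of it \cite[\S8.3]{Oxley}.
\end{proof}

A matroid is series-parallel exactly when it has neither $U_{2,4}$ nor $M(K_4)$ as a minor. We will use the following rooted form of this fact.

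\begin{lem}[Seymour \cite{Seymour}]\label{lem:rooted}
If a connected matroid is not series-parallel, then each of its elements belongs to a minor isomorphic to $U_{2,4}$ or $M(K_4)$.
\end{lem}

\section{Proof of Main Theorems}\label{sec:main}
For Theorem~\ref{thm:vertex}, we isolate a property of patterns, called admissibility, which holds for a dense subset of each layer and passes to subpatterns. We then show that it fails for every matroid in $\cN$. Theorems~\ref{thm:edge} and~\ref{thm:degree} are proved afterwards and do not depend on this argument.

\subsection{Ordered determinants}
We abbreviate $U \cup \{i,j\}$ to $Uij$.

\begin{defn}
A pattern $X \subseteq \binom{E}{b}$ is \emph{admissible} if there are a linear order on $E$ and a function $\tau\colon \binom{E}{b} \to \F_3$ such that $\tau(B) = 1$ for all $B \in X$, and
\begin{equation}\label{eq:plucker}
\tau(Uik)\,\tau(Ujl) = \tau(Uij)\,\tau(Ukl) + \tau(Uil)\,\tau(Ujk)
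\end{equation}
whenever $|U| = b-2$ and $i<j<k<l$ lie outside $U$.
\end{defn}

\begin{lem}\label{lem:closure}
If $X$ is admissible, then so is $\{E \setminus B : B \in X\}$. Moreover, every pattern with an oriented copy in $X$ is admissible, under the order inherited from $E$.
\end{lem}
\begin{proof}
For the first claim use $T \mapsto \tau(E \setminus T)$. Taking complements turns the relation \eqref{eq:plucker} for $U$ into the same relation for $E \setminus (U \cup \{i,j,k,l\})$. For the second, compose $\tau$ with the embedding.
\end{proof}

\begin{lem}\label{lem:dense}
For all $0 \leq r \leq n$ there is an admissible $S_r \subseteq \binom{[n]}{r}$ with $|S_r| \geq 0.28\binom{n}{r}$.
\end{lem}
\begin{proof}
We may assume $r \geq 1$. Let $A$ be a uniformly random $r \times n$ matrix over $\F_3$. Let $\tau(B)$ be the determinant of the columns indexed by $B$, in increasing order, and let $S_r = \tau^{-1}(1)$. Then \eqref{eq:plucker} is the three-term Pl\"ucker relation. Each $B$ lies in $S_r$ with probability $\frac12\prod_{i=1}^{r}(1-3^{-i}) > 0.28$, so some choice of $A$ works.
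\end{proof}

\subsection{Circuits and cocircuits on a circle}
Fix a matroid $M$ of rank $b$ such that $X(M)$ is admissible, together with an order and a function $\tau$ witnessing this. Place the elements of $M$ around a circle in this order. The left side of \eqref{eq:plucker} then corresponds to the two pairs that cross.

Let $C$ be a circuit and let $D$ be a cocircuit disjoint from it. A \emph{completion} of $(C,D)$ is a $b$-element set $T \supseteq C$ whose closure is the hyperplane $E \setminus D$. For distinct $x,y \in C$ we compare two partitions of $D$:
\begin{itemize}
\item $\cO(x,y)$, its partition according to the two arcs of the circle between $x$ and $y$;
\item $\cP_T(x,y)$, its partition into parallel classes of $M/(T-x-y)$.
\end{itemize}
A partition is \emph{trivial} if it has only one nonempty part. The elements of $C$ cut the circle into $|C|$ \emph{gaps}, and $D$ lies in a single gap exactly when every $\cO(x,y)$ is trivial.

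\begin{lem}\label{lem:cross}
If $\cP_T(x,y)$ is nontrivial, then one of the following holds:
\begin{enumerate}
\item[(i)] $\tau(T) = 0$ and $\cO(x,y)$ is trivial;
\item[(ii)] $\tau(T) = 2$ and $\cO(x,y) = \cP_T(x,y)$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $U = T-x-y$. Both $T-x$ and $T-y$ are bases of the hyperplane $E \setminus D$, so $Uxz$ and $Uyz$ are bases of $M$ for every $z \in D$. If $z$ and $z'$ lie in different parts of $\cP_T(x,y)$, then $Uzz'$ is a basis too. In the relation \eqref{eq:plucker} for $x,y,z,z'$, every factor other than $\tau(T)$ is therefore $1$. Hence $\tau(T) = 2$ if $\{x,y\}$ crosses $\{z,z'\}$, and $\tau(T) = 0$ if it does not.

The value $\tau(T)$ does not depend on $z$ and $z'$. So either elements of different parts always lie on the same arc, which gives (i), or they always lie on different arcs, which gives (ii).
\end{proof}

\begin{cor}\label{cor:two}
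If $T$ and $T'$ are completions of $(C,D)$, and $\cP_T(x,y)$ and $\cP_{T'}(x,y)$ are distinct and nontrivial, then $\cO(x,y)$ is trivial and $\tau(T) = \tau(T') = 0$.
\end{cor}
\begin{proof}
If $\cO(x,y)$ were nontrivial, it would equal both partitions. So case (i) holds for both $T$ and $T'$.
\end{proof}

In a graph we will always take $D$ to be the set of edges at a vertex $h$, and $C$ to be a cycle avoiding $h$. A completion then consists of $C$ and a forest joining each remaining vertex other than $h$ to $C$. The partition $\cP_T(x,y)$ records which of the two components of $T-x-y$ each edge of $D$ reaches.

\begin{lem}\label{lem:k4}
If $M = M(K_4)$, then there is a vertex $h$, called the \emph{hub}, with the following property. For each vertex $p \neq h$, the edge $hp$ lies in the gap between the two edges at $p$ of the triangle $K_4 - h$.
\end{lem}
\begin{proof}
Let $C$ be a triangle and let $D$ be the set of edges at the remaining vertex $h$. Then $T = C$ is a completion, and if $x,y \in C$ meet at $p$, the partition $\cP_T(x,y)$ separates $hp$ from the other two edges of $D$.

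If $\tau(C) = 2$, then by Lemma~\ref{lem:cross} each of the three gaps contains one or two elements of $D$. Each gap thus contains exactly one, namely the appropriate edge $hp$, and $h$ is a hub. Otherwise $\tau(C) = 0$ and $D$ lies in a single gap, so $C$ is an interval of the circle. This cannot happen for all four triangles. Indeed, any two triangles share exactly one edge, and a circle of length $6$ has at most three intervals of length $3$ that pairwise share exactly one element.
\end{proof}

\begin{prop}\label{prop:seven}
If $N \in \cN$, then $X(N)$ is not admissible.
\end{prop}
\begin{proof}
By Lemma~\ref{lem:closure} it is enough to treat one matroid from each dual pair. In each case we suppose that $X(N)$ is admissible and derive a contradiction. For $U_{2,4}$, the relation \eqref{eq:plucker} reads $1 = 1+1$.

\smallskip\noindent\emph{The Fano plane.}
Let $C = T$ be a line and let $D$ be its complement. Each $\cP_T(x,y)$ has two parts of size $2$. If $\tau(C) = 2$, then each of the three gaps contains two elements of $D$, which is impossible as $|D| = 4$. So $\tau(C) = 0$, and every line is an interval. The seven lines are then the seven intervals of length $3$, and two of them share two points, a contradiction.

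\smallskip\noindent\emph{The graph $K_5^-$.}
Name the vertices $1,2,3,u,v$, with $uv$ the missing edge. By Lemmas~\ref{lem:minor} and~\ref{lem:closure}, we may apply Lemma~\ref{lem:k4} to the copies of $K_4$ on $\{1,2,3,u\}$ and $\{1,2,3,v\}$. Let $C = \{u1, 12, u2\}$, $x = u1$, and $y = 12$.

We first claim that the hub of $\{1,2,3,u\}$ is $u$. If not, we may assume by symmetry that it is $3$. Let $D$ be the set of edges at $3$. The completions $C + v1$ and $C + v2$ give the partitions
\[\{31, 3v\} \mid \{32, 3u\} \qquad\text{and}\qquad \{31\} \mid \{32, 3u, 3v\}.\]
By Corollary~\ref{cor:two}, $\cO(x,y)$ is trivial. But it separates $31$ from $32$, because $3$ is the hub. This proves the claim, and likewise the hub of $\{1,2,3,v\}$ is $v$. So for each $i \in \{1,2,3\}$, the gap between the two edges of the triangle $123$ at $i$ contains exactly $ui$ and $vi$.

Now let $D$ be the set of edges at $v$. The completions $C + u3$ and $C + 13$ give the partitions
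\[\{v1\} \mid \{v2, v3\} \qquad\text{and}\qquad \{v1, v3\} \mid \{v2\},\]
so $v1$ and $v3$ lie on the same arc between $u1$ and $12$. Hence, inside the gap that contains $u1$ and $v1$, the edge $u1$ is the one next to $12$. Exchanging the roles of $u$ and $v$ shows that $v1$ is the one next to $12$, a contradiction.

\smallskip\noindent\emph{The graph $K_{3,3}$.}
Let the parts be $\{1,2,3\}$ and $\{u,v,w\}$. Let $C = \{u1,u2,v1,v2\}$, let $D$ be the set of edges at $w$, and consider the completions $T = C + u3$ and $T' = C + v3$. For $x = v1$ and $y = u2$ they give the partitions
\[\{w1, w3\} \mid \{w2\} \qquad\text{and}\qquad \{w1\} \mid \{w2, w3\},\]
so $\tau(T) = \tau(T') = 0$. For any distinct $x,y \in C$, at least one of $\cP_T(x,y)$ and $\cP_{T'}(x,y)$ is nontrivial, as otherwise $1,2,u,v$ would all lie in one component of $C-x-y$. By Lemma~\ref{lem:cross}, the edges at $w$ lie in a single gap of $C$. By symmetry so do the edges at $3$, and the two gaps agree since both contain $w3$.

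Thus $C$ is an interval, and the same holds for all nine $4$-cycles. These must then be the nine intervals of length $4$, so two distinct $4$-cycles share three edges. This is impossible.
\end{proof}

\subsection{From layers to the hypercube}
\begin{proof}[Proof of Theorem~\ref{thm:vertex}]
Let $S$ be the union of the sets $S_r$ of Lemma~\ref{lem:dense} over all $r$ divisible by $3$. Then $|S| \geq (0.28/3 - o(1))2^n$, which exceeds $2^n/11$ for large $n$.

Suppose that $S$ contains a copy of $X(M)$. By Lemmas~\ref{lem:minor} and~\ref{lem:excluded}, it contains a copy of $X(N)$ for some $N \in \cN$, say under the embedding $B \mapsto U \cup \iota(B \mathbin{\triangle} J)$. Let $x$ and $y$ be distinct elements of $N$. They lie in a common circuit since $N$ is connected, so there is a basis $B$ containing $x$ but not $y$ such that $B-x+y$ is a basis. If exactly one of $x$ and $y$ were in $J$, the images of these two bases would differ in size by $2$, which cannot happen in $S$. Hence $J = \emptyset$ or $J = E(N)$, and some $S_r$ contains an oriented copy of $X(N)$ or $X(N^*)$. This contradicts Lemma~\ref{lem:closure} and Proposition~\ref{prop:seven}.
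\end{proof}

\subsection{Edge patterns}
The coloring used here goes back at least to Chung \cite{Chung}.

\begin{proof}[Proof of Theorem~\ref{thm:edge}]
If $M$ is series-parallel, then $Y(M,e)$ is $h$-degenerate by \cite[Theorem~1.2]{Zhu}. Suppose it is not. By Lemmas~\ref{lem:minor} and~\ref{lem:rooted}, we may assume that $M$ is $U_{2,4}$ or $M(K_4)$.

Color each edge $\{I, I+i\}$ of $Q_n$ by the parity of $|I \cap [i-1]|$. It suffices to show that there is no monochromatic copy of $Y(M,e)$. Such a copy would induce an order on $E - e$ with the following property: for any two edges $\{I, I+x\}$ and $\{I', I'+x\}$ of $Y(M,e)$ in the same direction $x$, an even number of elements of $I \mathbin{\triangle} I'$ precede $x$.

If $M = U_{2,4}$ and the elements other than $e$ are $y<x<z$, then $I = \{y\}$ and $I' = \{z\}$ violate this. If $M = M(K_4)$, name the vertices $s,t,p,q$ with $e = st$. The edges in direction $sp$ have
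\[I = \{tp,tq\}, \quad \{tp,pq\}, \quad \{tq,pq\}, \quad \{tp,sq\}.\]
The first of these differs from the others in $\{tq,pq\}$, $\{tp,pq\}$, and $\{tq,sq\}$. So $tp$, $tq$, $pq$, and $sq$ all lie on the same side of $sp$, that is, $sp$ comes first or last. By symmetry the same is true of $sq$, $tp$, and $tq$, which is absurd.
\end{proof}

The graph $Y(K_4,e)$ contains a $10$-cycle, so its non-degeneracy, with a smaller constant, can also be deduced from \cite{GM}.

\subsection{Families of large minimum degree}\label{sec:degree}
We first define the patterns for Theorem~\ref{thm:degree}.

\begin{defn}
Let $t \geq 2$, and let $R$ be the disjoint union of four-element sets $R_1, \ldots, R_t$. For each of the $6^t$ sequences $\sigma = (\sigma_1, \ldots, \sigma_t)$ with $\sigma_i \in \binom{R_i}{2}$, take a new element $c_\sigma$. Let $Z_t$ be the family of all sets $(R \setminus \sigma_i) \cup \{c_\sigma\}$, over all $\sigma$ and all $i \in [t]$.
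\end{defn}

Given a coloring of $S \subseteq \binom{[n]}{r}$, an $(r+1)$-set $w$, and distinct $a,b \in w$, let $A^\kappa_{ab}$ be the set of $c \notin w-a-b$ such that $w-a-b+c$ is a member of $S$ of color $\kappa$.

\begin{lem}\label{lem:clique}
For all $\eta > 0$ and $K, N \geq 1$, the following holds when $r$ is large. If $S \subseteq \binom{[n]}{r}$ is nonempty and $K$-colored, and $\delta^+(S) \geq \eta n$, then there are an $(r+1)$-set $w$, a set $V \subseteq w$ of size $N$, and a color $\kappa$ such that $|A^\kappa_{ab}| \geq \eta n/K$ for all distinct $a,b \in V$.
\end{lem}
\begin{proof}
For an $(r-1)$-set $u$ let $d(u)$ be its degree, and for an $(r+1)$-set $w$ let $d(w)$ be the number of members of $S$ inside it. Counting ordered pairs of members of $S$ at Hamming distance $2$ in two ways gives
\[\sum_w d(w)(d(w)-1) = \sum_u d(u)(d(u)-1) \geq (\eta n - 1)\, r|S|.\]
Since $\sum_w d(w) = (n-r)|S|$, some $w$ has $d(w) \geq 1 + (\eta n-1)r/n \geq \eta r$.

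Let $V_0 = \{a \in w : w - a \in S\}$. For distinct $a,b \in V_0$, the set $w-a-b$ has nonzero degree, and hence degree at least $\eta n$. Label the pair $ab$ with a color $\kappa$ for which $|A^\kappa_{ab}| \geq \eta n/K$. As $|V_0| \geq \eta r$, Ramsey's theorem provides $V$.
\end{proof}

\begin{lem}\label{lem:common}
If $A_1, \ldots, A_s \subseteq [n]$ each have size at least $\gamma n$, and $s \geq 2t/\gamma$, then some $t$ of them have at least $\gamma n / \bigl(2\binom{s}{t}\bigr)$ elements in common.
\end{lem}
\begin{proof}
The elements lying in fewer than $t$ of the sets contribute at most $tn \leq s\gamma n/2$ to $\sum_i |A_i|$. So at least $\gamma n/2$ elements lie in $t$ or more of the sets.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Choose $t \geq 2$ so large that $(6/5)^t > \sum_{i<m}\binom{4t-1}{i}$, and let $Z = Z_t$.

For (a), let $\gamma = \eta/K$ and $s = \lceil 2t/\gamma \rceil$; we may assume $\gamma \leq 1$. Take $w$, $V$, and $\kappa$ from Lemma~\ref{lem:clique}, with $N$ large in terms of $s$ and $t$. Call a subset $\{a_1<b_1<\cdots<a_t<b_t\}$ of $V$ \emph{good} if
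\[\bigl|A^\kappa_{a_1b_1} \cap \cdots \cap A^\kappa_{a_tb_t}\bigr| \geq 6^t.\]
By Ramsey's theorem there is a set $V' \subseteq V$ of size $2s$ whose $2t$-subsets are either all good or all not good. Split $V'$ into $s$ consecutive pairs and apply Lemma~\ref{lem:common} to the corresponding sets $A^\kappa_{ab}$. Since $n \geq r$ is large, this produces a good subset. So every $2t$-subset of $V'$ is good.

Now take $R \subseteq V'$ of size $4t$, and split it into consecutive blocks $R_1, \ldots, R_t$. For each $\sigma$ the set $\sigma_1 \cup \cdots \cup \sigma_t$ is good, so we may greedily choose distinct elements $c_\sigma \in \bigcap_i A^\kappa_{\sigma_i}$. These lie outside $w$, because $A^\kappa_{ab} \cap w \subseteq \{a,b\}$ and the pairs $\sigma_i$ are disjoint. We obtain an oriented copy of $Z_t$ in color $\kappa$, with stem $w \setminus R$.

For (b), by Lemma~\ref{lem:minor} we may assume that $M$ has the same ground set as $Z_t$, has rank $4t-1$, and satisfies $Z_t \subseteq X(M)$. Fix $c = c_\sigma$. The dual of $M|(R+c)$ is a binary matroid of rank $2$, so it has no $U_{2,4}$ restriction. Hence, for each $i$, at most five of the six pairs $\pi \subseteq R_i$ make $(R \setminus \pi) + c$ a basis of $M$. If $c_{\sigma'}$ is equal or parallel to $c$, then each $\sigma'_i$ is such a pair. So a parallel class contains at most $5^t$ of the elements $c_\sigma$.

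It follows that a representation of $M$ in $\F_2^{4t-1}$ has at least $(6/5)^t$ distinct vectors. Choose one that includes the standard basis. By the choice of $t$ and the Sauer--Shelah lemma \cite{Sauer,Shelah}, there are $m$ coordinates on which all $2^m$ patterns occur. Contracting the standard basis vectors of the other coordinates leaves a matroid containing $\PG(m-1,2)$.
\end{proof}

\section{Additional Results}\label{sec:add}
\subsection{The limit of the determinant method}
One might hope to remove the wheels from Theorem~\ref{thm:vertex} by working over a different field or ring. This does not work. Call $X \subseteq \binom{E}{b}$ \emph{unimodular} if there are an order on $E$ and an integer $b \times E$ matrix $A$ such that $\det A_B = 1$ for all $B \in X$, with the columns in increasing order. Over any finite commutative ring, such a pattern appears among the $r$-sets of determinant $1$ as soon as the columns of the block matrix $I_{r-b} \oplus A$ occur in order. For a random matrix with $r \geq b$ fixed, this happens with probability tending to $1$ as $n \to \infty$.

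\begin{prop}\label{prop:equiv}
The following are equivalent for a matroid $M$:
\begin{enumerate}
\item[(a)] $M$ is a wheel-sum;
\item[(b)] $X(M)$ is unimodular;
\item[(c)] $X(M)$ is admissible;
\item[(d)] $M$ has no minor in $\cN$.
\end{enumerate}
\end{prop}
\begin{proof}
Reducing modulo $3$ shows that (b) implies (c). Lemmas~\ref{lem:minor} and~\ref{lem:closure} and Proposition~\ref{prop:seven} show that (c) implies (d), and Lemma~\ref{lem:excluded} shows that (d) implies (a). It remains to deduce (b) from (a). Block diagonal matrices handle direct sums, and matroids with at most three elements are immediate; for $U_{2,3}$ use the columns $e_1, e_1+e_2, e_2$.

For $W_k$, number the rim vertices $1, \ldots, k$. Let $s_i$ be the spoke at $i$ and let $t_i$ be the rim edge from $i$ to $i+1$, and order the edges as $s_1<t_1<\cdots<s_k<t_k$. Give $s_i$ the column $e_i$, give $t_i$ the column $e_i+e_{i+1}$ for $i<k$, and give $t_k$ the column $e_k + (-1)^{k-1}e_1$. The determinant of a spanning tree has a single nonzero term, which matches each edge to its endpoint farther from the hub. This matching is increasing unless $t_k$ is matched to $1$. In that case it is a cyclic shift, whose sign $(-1)^{k-1}$ cancels against the entry of $t_k$.

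Finally, consider a $2$-sum with basepoint $p$ of two matroids with unimodular matrices $A_1$ and $A_2$. Moving the first column of a $b$-row matrix to the end and multiplying it by $(-1)^{b-1}$ preserves all maximal minors. So we may assume that $p$ is last in $A_1$ and first in $A_2$. Since $p$ lies in a basis, integer row operations of determinant $1$ make its column the last standard basis vector in $A_1$, and the first in $A_2$. Delete these two columns, and place the two matrices diagonally so that the last row of $A_1$ is the first row of $A_2$.

A basis of the $2$-sum has the form $B_1 \cup B_2$, where either $B_1$ and $B_2+p$ are bases of the two summands, or $B_1+p$ and $B_2$ are. Its submatrix is block triangular, and the two diagonal blocks have the same determinants as these two bases. So its determinant is $1$.
\end{proof}

\subsection{Quantitative matters}
Let $L(d)$ be the largest size of an $h$-degenerate vertex pattern on $d$ elements. The published bounds are $F_{d+1} \leq L(d) = O(2^d/\sqrt{d})$, where $F_j$ is the $j$th Fibonacci number \cite{Alon,Zhu}, and Zhu asked whether $L(d) = O((2-\varepsilon)^d)$ for some $\varepsilon>0$. For patterns coming from matroids the answer is yes.

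\begin{cor}
If $M$ has $d$ elements and $X(M)$ is $h$-degenerate, then $|X(M)| \leq 1.7^d$.
\end{cor}
\begin{proof}
By Theorem~\ref{thm:vertex}, $M$ is a wheel-sum, and by Proposition~\ref{prop:equiv} this class is closed under minors. We prove the bound for all wheel-sums by induction on $d$, and may assume that $M$ is connected with $d \geq 2$. If $M$ has a series or parallel pair, then deletion and contraction give $|X(M)| \leq 1.7^{d-1} + 1.7^{d-2} \leq 1.7^d$.

Otherwise, a leaf of the tree decomposition of $M$ \cite[\S8.3]{Oxley} is neither a circuit nor a cocircuit, so it is a wheel by Lemma~\ref{lem:excluded}. Thus $M$ is $M(W_k)$, or a $2$-sum of $M(W_k)$ with a minor $M'$ having $d-(2k-2)$ elements. Deleting and contracting an edge of $W_k$ leave graphs with $F_{2k}$ and $2F_{2k-1}-2$ spanning trees, in some order, and the second number is at least the first. It equals $8$ and $24$ for $k = 3$ and $k = 4$, and grows by a factor less than $2.8$ at each later step, so it is at most $1.7^{2k-2}$. Hence $|X(M)|$ is at most $2 \cdot 1.7^{2k-2}$ in the first case, and at most $1.7^{2k-2}|X(M')|$ in the second.
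\end{proof}

For general patterns, determinants cannot give a bound of this kind.

\begin{prop}\label{prop:luby}
There are unimodular patterns on $d$ elements of size $2^{d - O(\sqrt{d}\log^3 d)}$.
\end{prop}
\begin{proof}
We may assume that $d = 2k$. Luby \cite{Luby} constructed a distribution on $\{0,1\}^k$ such that $k+t$ independent samples, for some $t = O(\sqrt{k}\log^2 k)$, can be decoded by peeling with probability at least $1/2$. When peeling succeeds, some $k$ of the samples form, after permuting rows and columns, a triangular matrix with ones on the diagonal.

Take $2k$ samples as the columns of a matrix. Each $k$-set of columns lies in $\binom{k}{t}$ sets of size $k+t$, so the expected number of maximal minors equal to $\pm1$ is at least
\[\frac12 \binom{2k}{k+t} \Big/ \binom{k}{t} = \frac12\binom{2k}{k} \Big/ \binom{k+t}{t} = 2^{2k - O(\sqrt{k}\log^3 k)}.\]
After negating a row if necessary, at least half of these minors equal $1$.
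\end{proof}

\subsection{A small case}
The patterns $Z_t$ are large, but the same idea works for the Fano plane with one line removed:
\[Z^\circ = \{12x,\ 34x,\ 13y,\ 24y,\ 14z,\ 23z\}.\]

\begin{prop}
The pattern $Z^\circ$ satisfies Theorem~\ref{thm:degree}(a). If $M$ is a binary matroid and $X(M)$ contains an oriented copy of $Z^\circ$, then $M$ has an $M(K_4)$-minor.
\end{prop}
\begin{proof}
There are three ways to split an ordered four-element set into two pairs: consecutive, crossing, and nested. For each of them, an ordered set of size $2s$ splits into $s$ pairs any two of which are related in that way. So Lemma~\ref{lem:clique}, Ramsey's theorem, and Lemma~\ref{lem:common} with $t = 2$ give four elements of $V$ such that, for each of the three splittings, the two sets $A^\kappa_{ab}$ share at least three elements. This yields a monochromatic copy of $Z^\circ$.

For the second statement, by Lemma~\ref{lem:minor} we may regard the seven elements as nonzero vectors in $\F_2^3$ such that each member of $Z^\circ$ is a basis. The vectors $1,2,3,4$ are distinct, and each of $x,y,z$ differs from all of them. If $x = y = z$, then $1,2,3,4$ would be pairwise independent in the quotient by $x$, which has only three nonzero vectors. So there are at least six distinct vectors, and any six points of the Fano plane form $M(K_4)$.
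\end{proof}

\subsection{From edges to vertices}
Let $Y$ be a set of edges between two consecutive layers of the cube on $E$, and let $e \notin E$. Let $\Phi(Y)$ consist of the upper endpoints of these edges, together with their lower endpoints with $e$ added. Zhu calls a pattern \emph{$\ell$-degenerate} if the largest density of a subset of the $r$th vertex or edge layer of $Q_n$ with no oriented copy of it tends to $0$ as $\min(r,n-r) \to \infty$. The following answers one of the questions in \cite[\S5.3]{Zhu}.

\begin{prop}
If $Y$ is $\ell$-degenerate, then so is $\Phi(Y)$.
\end{prop}
\begin{proof}
Let $S \subseteq \binom{[n]}{r}$ have density $\delta$. Choose at random an $(r-1)$-set $u$ and distinct $e,x \notin u$. By convexity, $u+e$ and $u+x$ both lie in $S$ with probability at least $\delta^2 - O(1/(n-r))$. So for some $e$, the edges $\{u,u+x\}$ with $u+e, u+x \in S$ have at least this density in their layer of the cube on $[n] - e$. An oriented copy of $Y$ among these edges gives an oriented copy of $\Phi(Y)$ in $S$.
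\end{proof}

\section{Concluding Remarks}\label{sec:conc}
\subsection{Density and minimum degree}
A family $S \subseteq \binom{[n]}{r}$ of density $\delta$ has average degree $\delta(n-r+1)$. However, each of its members contains $r$ sets of size $r-1$, so the usual deletion argument only guarantees a subfamily with $\delta^+ \geq \delta(n-r+1)/r$. This is why Theorem~\ref{thm:degree} does not decide Zhu's question. Its proof does restrict what a dense $Z$-free family can look like. For every $\eta > 0$ there is an $N$ such that, when $r$ is large, any $N$ elements of an $(r+1)$-set $w$ include a pair $a,b$ for which $w-a-b$ has degree below $\eta n$. The natural first test is the following.

\begin{ques}
Is the six-point pattern $Z^\circ$ $h$-degenerate?
\end{ques}

\subsection{Wheels}
Every wheel has a $K_4$ minor. So if $X(K_4)$ is not $h$-degenerate, then Theorem~\ref{thm:vertex} shows that $X(M)$ is $h$-degenerate exactly when $M$ is series-parallel. Proposition~\ref{prop:equiv} shows that prescribing determinants cannot establish this, and it suggests a different candidate for the classification.

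\begin{ques}
Is every unimodular pattern $h$-degenerate?
\end{ques}

By Proposition~\ref{prop:luby}, a positive answer would give $L(d) = 2^{d-o(d)}$.

\end{document}
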